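\documentclass[11pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\ue}{u^{\eps}}
\newcommand{\ve}{v^{\eps}}
\newcommand{\de}{d^{\eps}}
\newcommand{\MR}{\mathsf{MR}}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\LO}[1]{L^{#1}(\Omega)}
\newcommand{\LQ}[1]{L^{#1}(Q_T)}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\I}{\mathcal I}
\newcommand{\V}{\mathcal V}
\newcommand{\Sd}{\mathcal S}

\title{A short derivation of Michaelis--Menten kinetics\\
for diffusing species}
\author{Claude}
\date{Autonomous unpublished manuscript}

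\begin{document}
\maketitle

\begin{abstract}
Michaelis--Menten (MM) kinetics is the standard rate law for enzyme
reactions. Tang and Tran proved that, for diffusing species, it arises
from mass action kinetics in a singular limit, in general together with
cross-diffusion. We give a short proof of their results. It rests on one
energy identity, which has no singular term and whose right-hand side is
absorbed by its own dissipation. No weighted gradient estimate, modified
energy or distinction between dimensions is needed. Combined with a
monotone heat kernel average, the same identity gives strong convergence,
and the rate $\eps^{1/2}$ for the critical manifold, for arbitrary
diffusion rates. One Lebesgue exponent in the original statement for
$L^2$ data is too large, and we prove that statement with the sharp
threshold.
\end{abstract}

\noindent\textbf{\textit{Key words---}} Michaelis--Menten kinetics; Fast
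reaction limit; Cross-diffusion; Energy identity

\tableofcontents

\section{Introduction}

\subsection{Problem setting}

An enzyme $E$ turns a substrate $S$ into a product $P$ by way of a
complex $C$,
\[
E+S\xrightleftharpoons[l_1]{k_1}C\xrightleftharpoons[l_2]{k_2}E+P,
\qquad k_1,l_1,k_2>0,\quad l_2\ge0 .
\]
Let the four species diffuse in a smooth bounded domain
$\Omega\subset\mathbb R^N$, $N\ge1$. Fix $0<T<\infty$ and put
$Q_T=\Omega\times(0,T)$. Suppose that the amount of enzyme and the
diffusion rates are of order $\eps\ll1$. After the rescaling of
\cite{FLWW}, the concentrations $\ue_1,\dots,\ue_4$ of $S,E,C,P$ solve
\begin{equation}\label{sys}
\left\{
\begin{aligned}
\pa_t\ue_1-\de_1\Delta\ue_1&=f_1^\eps:=l_1\ue_3-k_1\ue_1\ue_2,\\
\pa_t\ue_2-\de_2\Delta\ue_2&=-\M^\eps/\eps,\\
\pa_t\ue_3-\de_3\Delta\ue_3&=+\M^\eps/\eps,\\
\pa_t\ue_4-\de_4\Delta\ue_4&=f_4^\eps:=k_2\ue_3-l_2\ue_2\ue_4
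\end{aligned}
\right.\qquad\text{in }Q_T,
\end{equation}
with $\pa_\nu\ue_j=0$ on $\pa\Omega$ and $\ue_j(0)=u_{j0}\ge0$. Here and
below
\[
A^\eps=k_1\ue_1+l_2\ue_4,\quad B=k_2+l_1,\quad
\M^\eps=A^\eps\ue_2-B\ue_3,\quad \ve=\ue_2+\ue_3,\quad
\theta^\eps=\frac{A^\eps}{A^\eps+B}.
\]
We always assume that $\de_j\to d_j\in(0,\infty)$ as $\eps\to0$.

The fast reaction should force $\M^\eps\to0$. Since
\begin{equation}\label{defect}
\ue_3-\theta^\eps\ve=-\frac{\M^\eps}{A^\eps+B},
\end{equation}
the limit should lie on the \emph{critical manifold} $u_3=\theta v$.
Inserting this relation in \eqref{sys} gives the reduced system
\begin{equation}\label{red}
\left\{
\begin{aligned}
\pa_tu_1-d_1\Delta u_1&=-F(u_1,u_4)\,v,\\
\pa_tv-d_2\Delta v&=(d_3-d_2)\Delta(\theta v),\\
\pa_tu_4-d_4\Delta u_4&=+F(u_1,u_4)\,v,
\end{aligned}
\right.
\qquad
\begin{aligned}
F(u_1,u_4)&=\frac{k_1k_2u_1-l_1l_2u_4}{k_1u_1+l_2u_4+B},\\
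\theta&=\frac{k_1u_1+l_2u_4}{k_1u_1+l_2u_4+B},
\end{aligned}
\end{equation}
with Neumann conditions and initial data $u_{10}$, $v_0:=u_{20}+u_{30}$,
$u_{40}$. For $l_2=0$ the term $Fv$ is the classical MM rate. The problem
is to justify the passage from \eqref{sys} to \eqref{red}.

\subsection{State of the art}

Without diffusion the reduction is classical, see \cite{SS}. Formal
reductions with diffusion are given in \cite{KKKPZ,FLWW}. The rigorous
derivation of \eqref{red} is due to Tang and Tran \cite{TT}, and we know
of no other proof. All our references to \cite{TT} are to its arXiv
version.

Tang and Tran use the energy
\begin{equation}\label{energy}
\int_\Omega\big(A^\eps(\ue_2)^2+B(\ue_3)^2\big),
\end{equation}
of a type used by Desvillettes and Trescases \cite{DT} for weights bounded
away from zero. Their estimate of its derivative contains
$\iint(\ue_2)^2|\na A^\eps|^2/A^\eps$, and $A^\eps$ has no positive lower
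bound. To control this term they bound
$\iint|\na\ue_j|^2/(\ue_j)^{1+\sigma}$, run a bootstrap for $\ue_j$,
$\pa_t\ue_j$ and $\na\ue_j$ ($j=1,4$), and choose H\"older exponents
according to the dimension. When $d_2$ and $d_3$ are further apart, they
pass to a modified energy with an $\eps$-dependent shift of $A^\eps$.

For the triangular Shigesada--Kawasaki--Teramoto system with $N\le4$,
Bouton, Desvillettes and Dietert \cite{BDD} found a way to close such
energy estimates without any smallness. They bound the dissipation by the
cube of an $L^3$ norm, and then bound this cube by a small multiple of the
dissipation. The second step combines a H\"older regularity theorem for a
time primitive of the solution with a one-sided interpolation inequality.
Bouton \cite{Bou} applied this scheme to the fast reaction approximation
of that system, with transition rates bounded away from zero. We borrow
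the scheme for Theorem \ref{thm2}, but replace both tools by direct
computations.

\subsection{Main results and key ideas}

The first two theorems concern classical solutions with data
\begin{equation}\label{data}
0\le u_0\in W^{2,q}(\Omega)\times\LO{q}^2\times W^{2,q}(\Omega),
\qquad \max\{N,2\}<q<\infty .
\end{equation}
This is the class in which \cite{TT} constructs classical solutions. No
compatibility condition on $\pa\Omega$ is imposed. As in \cite{TT},
$C_p^{\MR}$ is the maximal regularity constant of the heat equation (see
(H2) below), and $p'=p/(p-1)$.

\begin{theorem}[Equal or close diffusion rates]\label{thm1}
Assume \eqref{data}, and suppose that some $p$ with $4\le p\le q$
satisfies
\begin{equation}\label{close}
C_{p'}^{\MR}\,\frac{|d_2-d_3|}{d_2+d_3}<1 .
\end{equation}
Then the classical solutions of \eqref{sys} satisfy
\begin{equation}\label{rate}
\|\ue_3-\theta^\eps\ve\|_{\LQ2}=O(\eps^{1/2})\quad\text{as }\eps\to0 .
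\end{equation}
Along a subsequence,
\[
\ue\to u\quad\text{in}\quad\LQ m\times\LQ r^2\times\LQ m
\]
for all $r\in[1,p)$ and all $m\in[1,\infty]$ with
$\frac1m>\frac1p-\frac2{N+2}$, and $(u_1,u_2+u_3,u_4)$ is a weak solution
of \eqref{red}. If $d_2=d_3$, this solution is unique and the whole family
converges.
\end{theorem}

\begin{remark}
This contains the two principal results of \cite{TT}.
\begin{itemize}
\item In \cite[Theorem 1.1]{TT} one has $d_2=d_3$ and
$q>q_0\ge\max\{N+2,4\}$. Take $p=q$, $m=\infty$ and $r\in(q_0,q)$. The
limits $u_1,u_4$ are bounded. The function $v=e^{d_2t\Delta}v_0$ is
bounded away from $t=0$, and on all of $Q_T$ exactly when $v_0$ is
bounded.
\item In \cite[Theorem 1.3]{TT}, \eqref{close} is assumed for an exponent
$p_0<q$ larger than $4$, $\frac{6(N+2)}{N+4}$ or $\frac{8(N+2)}{N+8}$,
according as $N\le2$, $3\le N\le8$ or $N\ge9$. In each case $p_0>4$. Take
$p=p_0$.
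\end{itemize}
\end{remark}

The proof consists of two observations. First, the singular term is
produced by Young's inequality. If Green's formula is used instead, the
only term without a sign in the derivative of \eqref{energy} is
\[
\int_\Omega(\pa_tA^\eps+\de_2\Delta A^\eps)(\ue_2)^2 ,
\]
which is linear in $A^\eps$. Second, the slow reactions are controlled by
the fast one:
\begin{equation}\label{slowfast}
|f_1^\eps|+|f_4^\eps|\le A^\eps\ue_2+B\ue_3=\M^\eps+2B\ue_3 .
\end{equation}
Hence $\pa_tA^\eps$ and $\Delta A^\eps$ are bounded in $\LQ2$ by
$C(1+\|\M^\eps\|_{\LQ2})$, while the energy dissipates
$\eps^{-1}\|\M^\eps\|_{\LQ2}^2$. An $L^4$ bound for $\ve$ therefore closes
the estimate in every dimension, with no prior bound on $\ue_1$ or
$\ue_4$.

\begin{theorem}[Arbitrary diffusion rates]\label{thm2}
Assume only \eqref{data}. Then \eqref{rate} holds. Along a subsequence,
\[
\ue\to u\quad\text{in}\quad\LQ\infty\times\LQ r^2\times\LQ\infty
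\quad\text{for all }r\in[1,3),
\]
and $(u_1,u_2+u_3,u_4)$ is a weak solution of \eqref{red}.
\end{theorem}

This contains \cite[Theorem 1.5]{TT}, which requires a closeness condition
for $N\ge3$ and gives weak convergence of $\ue_2,\ue_3$ and the rate
$\eps^{1/6}$ in $L^{4/3}$ or $L^{6/5}$. The proof uses the same energy
identity. The $L^4$ bound is replaced by the pointwise estimate
$e^{s\Delta}\ve(t)\le Cs^{\beta-1}$ with $\beta>0$, which we obtain by
differentiating one heat kernel average of $\ve$.

\begin{theorem}[Square integrable data]\label{thm3}
Let $0\le u_0\in\LO2^4$, and let $\ue$ be weak solutions of \eqref{sys}.
Along a subsequence,
\[
(\ue_1,\ue_4)\to(u_1,u_4)\ \text{ in }\LQ m^2
\ \text{ for }1\le m<\tfrac{2(N+2)}N,\qquad
(\ue_2,\ue_3)\rightharpoonup(u_2,u_3)\ \text{ in }\LQ2^2 .
\]
Moreover $\ue_3-\theta^\eps\ve\rightharpoonup0$ in $\LQ2$, and
$(u_1,u_2+u_3,u_4)$ is a very weak solution of \eqref{red}. For each
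$m>2(N+2)/N$ there are such data for which convergence in $\LQ m$ fails.
\end{theorem}

\begin{remark}
This is \cite[Theorem 1.6]{TT}, except for the range of $m$. That theorem
states $m<3(N+2)/(N-2)$, or $m<\infty$ if $N\le2$. By the last assertion
of Theorem \ref{thm3}, this range is false for $L^2$ data. It is correct
for data \eqref{data}, where Theorem \ref{thm2} even gives $m=\infty$.
\end{remark}

Figure \ref{fig} collects the results.

\begin{figure}[ht]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
& Theorem \ref{thm1} & Theorem \ref{thm2} & Theorem \ref{thm3}\\
\hline
data & \eqref{data} & \eqref{data} & $L^2$\\
$d_2,d_3$ & \eqref{close} with $p\ge4$ & arbitrary & arbitrary\\
\hline
$\ue_1,\ue_4$ & $L^m$, $1/m>1/p-2/(N+2)$ & $L^\infty$ & $L^m$, $m<2+4/N$\\
$\ue_2,\ue_3$ & $L^r$, $r<p$ & $L^r$, $r<3$ & weakly in $L^2$\\
$\ue_3-\theta^\eps\ve$ & $O(\eps^{1/2})$ in $L^2$ &
$O(\eps^{1/2})$ in $L^2$ & weakly in $L^2$\\
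\hline
in \cite{TT} & Theorems 1.1, 1.3 & Theorem 1.5 & Theorem 1.6\\
\hline
\end{tabular}
\caption{Hypotheses and modes of convergence.}\label{fig}
\end{figure}

\medskip
\noindent\textbf{Notation.} We write $\|\cdot\|_p$ for the norm of
$\LQ p$. We fix $0<a<b$ and take $\eps\le1$ so small that
$a\le\de_j\le b-1$ for all $j$. Constants $C$ never depend on $\eps$. In
computations at a fixed $\eps$ we drop the superscript from the unknowns.

\medskip
\noindent\textbf{Organisation of the paper.} Section \ref{sec2} contains a
duality estimate, the energy identity and the passage to the limit. The
theorems are proved in Section \ref{sec3}, whose three subsections are
independent of each other. No lemma of \cite{TT} is used.

\section{Uniform estimates}\label{sec2}

\subsection{Preliminaries}

Let $e^{s\Delta}$ be the Neumann heat semigroup, and put
\[
\Sd_df(t)=\int_0^te^{d(t-t')\Delta}f(t')\,dt',\qquad
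\V=L^2(0,T;H^1(\Omega))\cap H^1(0,T;H^1(\Omega)').
\]
A \emph{test function} is a $\psi\in C^\infty(\overline{Q_T})$ with
$\pa_\nu\psi=0$ and $\psi(T)=0$. For integrable $g$ and $f$, the function
$z=e^{dt\Delta}g+\Sd_df$ satisfies
\begin{equation}\label{test}
-\iint_{Q_T}z\,(\pa_t\psi+d\Delta\psi)
=\int_\Omega g\,\psi(0)+\iint_{Q_T}f\psi
\quad\text{for all test functions }\psi .
\end{equation}

\begin{definition}
A \emph{weak solution} of \eqref{sys} is a non-negative
$\ue\in C([0,T];\LO1)^4$ whose reaction terms are integrable and which
satisfies each equation in the Duhamel form $z=e^{dt\Delta}g+\Sd_df$.
\end{definition}

For data \eqref{data}, the contraction principle gives a unique
non-negative local solution that is continuous in time with values in
$C(\overline\Omega)\times\LO q^2\times C(\overline\Omega)$. It is smooth
for $t>0$. It is global, because quasi-positive systems with quadratic
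reactions whose sum is at most $C\sum_ju_j$ have global classical
solutions for bounded non-negative data \cite{FMT}. This is the
\emph{classical solution} of \eqref{sys}.

\begin{definition}
A non-negative triple $(u_1,v,u_4)\in\V\times\LQ2\times\V$ is a
\emph{very weak solution} of \eqref{red} if the equations for $u_1,u_4$
hold in $L^2(0,T;H^1(\Omega)')$ with initial values $u_{10},u_{40}$, and
for all test functions
\begin{equation}\label{veq}
-\iint_{Q_T}v\,(\pa_t\psi+d_2\Delta\psi)
=\int_\Omega v_0\psi(0)+(d_3-d_2)\iint_{Q_T}\theta v\,\Delta\psi .
\end{equation}
It is a \emph{weak solution} if also $v\in\V$ and
$\theta v\in L^2(0,T;H^1(\Omega))$. The equation for $v$ then holds in
$L^2(0,T;H^1(\Omega)')$.
\end{definition}

These notions imply the corresponding ones in
\cite[Definition 2.3]{TT}.

\subsection{Heat regularisation and a duality estimate}

We use the following standard facts on the linear heat equation. By
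rescaling time, the constants are uniform for $d\in[a,b]$.

\begin{itemize}
\item[(H1)] $e^{s\Delta}$ is a positive, strongly continuous contraction
semigroup on $C(\overline\Omega)$ and on $\LO p$, $1\le p<\infty$. For
$s>0$ it maps $\LO1$ boundedly into every $C^k(\overline\Omega)$. For
bounded $s$ (see \cite[Lemma 1.3]{Win}),
\[
\|e^{s\Delta}g\|_{\LO\infty}\le Cs^{-\frac N{2q}}\|g\|_{\LO q},\qquad
\|\na e^{s\Delta}g\|_{\LO6}\le C\|g\|_{W^{1,6}(\Omega)} .
\]

\item[(H2)] For $1<p<\infty$ one has
$d\|\Delta\Sd_df\|_p\le C_p^{\MR}\|f\|_p$, where $C_p^{\MR}$ is the best
constant valid for all $T$ \cite{Lam}. Multiplication by $\Delta\Sd_df$
gives $C_2^{\MR}\le1$. Also $C_p^{\MR}=C_{p'}^{\MR}$, since the adjoint of
$\Delta\Sd_1$ is its time reversal. The operator $\Sd_d$ is bounded from
$\LQ p$ to $W^{2,1}_p(Q_T)$. This space embeds in $\LQ m$ if
$\frac1m>\frac1p-\frac2{N+2}$, and compactly in $C(\overline{Q_T})$ if
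$p>\frac{N+2}2$ \cite[Chapter II, Lemma 3.3]{LSU}.

\item[(H3)] For $g\in\LO2$ and $f\in\LQ2$, the function
$z=e^{dt\Delta}g+\Sd_df$ is the only solution of \eqref{test} in $\LQ2$,
and $\|z\|_\V\le C(\|g\|_{\LO2}+\|f\|_2)$. If $g\in H^1(\Omega)$, then
\[
\|\pa_tz\|_2+\|\Delta z\|_2\le C(\|g\|_{H^1(\Omega)}+\|f\|_2).
\]
The space $\V$ embeds in $C([0,T];\LO2)$ and in $\LQ{2(N+2)/N}$, and
compactly in $\LQ2$ \cite{LSU,Sim}.

\item[(H4)] The set $\{\Sd_df:\|f\|_1\le1,\ a\le d\le b\}$ is relatively
compact in $\LQ1$. This is the Aubin--Lions lemma
\cite[Corollary 4]{Sim}, applied with the bound
$\|\na e^{s\Delta}g\|_{\LO1}\le Cs^{-1/2}\|g\|_{\LO1}$.
\end{itemize}

The next lemma is the improved duality estimate of Ca\~nizo, Desvillettes
and Fellner \cite{CDF}. We prove it by the classical device of integrating
in time, cf.\ \cite{Pie}.

\begin{lemma}\label{dual}
Let $p\in[2,\infty)$ satisfy \eqref{close}, which is always the case for
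$p=2$. Then, for small $\eps$, weak solutions of \eqref{sys} satisfy
$\|\ve\|_p\le C\|v_0\|_{\LO p}$.
\end{lemma}

\begin{proof}
For $\delta>0$ put $X=e^{\delta\Delta}u_2\ge0$,
$Y=e^{\delta\Delta}u_3\ge0$ and $V=X+Y$. These functions are bounded and
smooth in $x$, and $\pa_tV=\Delta(\de_2X+\de_3Y)$. Let
$W=\int_0^t(\de_2X+\de_3Y)$ and $d=(\de_2+\de_3)/2$. Then
\[
\Delta W=V-V(0),\qquad
\pa_tW-d\Delta W=\tfrac12(\de_2-\de_3)(X-Y)+dV(0),\qquad W(0)=0 .
\]
Since $|X-Y|\le V$, (H2) gives
\[
\|V\|_p\le C_p^{\MR}\frac{|\de_2-\de_3|}{\de_2+\de_3}\|V\|_p
+(1+C_p^{\MR})T^{1/p}\|v_0\|_{\LO p}.
\]
Absorb the first term on the right by \eqref{close}, and let $\delta\to0$.
\end{proof}

\subsection{An energy identity}

For classical solutions define
\[
\D^\eps=\frac1\eps\|\M^\eps\|_2^2+\|\na\ue_2\|_2^2+\|\na\ue_3\|_2^2,
\qquad
\I^\eps=\int_0^T\Big|\int_\Omega
(\pa_tA^\eps+\de_2\Delta A^\eps)(\ue_2)^2\,dx\Big|\,dt .
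\]
For each fixed $\eps$ we have $\M^\eps\in\LQ2$, so $\D^\eps<\infty$ by
(H3).

\begin{lemma}\label{ener}
Under \eqref{data}, $\D^\eps\le C(1+\I^\eps)$.
\end{lemma}

\begin{proof}
For $t>0$ both $A$ and $u_2^2$ satisfy the Neumann condition. From
$2u_2\Delta u_2=\Delta(u_2^2)-2|\na u_2|^2$ and Green's formula,
\[
2\int_\Omega Au_2\Delta u_2
=\int_\Omega u_2^2\,\Delta A-2\int_\Omega A|\na u_2|^2 .
\]
Multiply the equations of $u_2$ and $u_3$ by $2Au_2$ and $2Bu_3$, add and
integrate. This gives
\begin{equation}\label{identity}
\frac d{dt}\int_\Omega(Au_2^2+Bu_3^2)
+2\int_\Omega\Big(\frac{\M^2}\eps+\de_2A|\na u_2|^2
+\de_3B|\na u_3|^2\Big)
=\int_\Omega(\pa_tA+\de_2\Delta A)\,u_2^2 .
\end{equation}
The energy is continuous at $t=0$, where its value does not depend on
$\eps$. Hence $\eps^{-1}\|\M\|_2^2+\|\na u_3\|_2^2\le C(1+\I)$. As in
\cite{TT}, the equation for $v$ transfers the gradient bound to $u_2$:
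\[
\frac d{dt}\int_\Omega v^2
=-2\int_\Omega(\na u_2+\na u_3)\cdot(\de_2\na u_2+\de_3\na u_3)
\le-a\int_\Omega|\na u_2|^2+C\int_\Omega|\na u_3|^2 .
\]
Integration in time completes the proof.
\end{proof}

\subsection{Passage to the limit}

One lemma identifies the limit for all three theorems. Part (a) is a
weak--strong convergence argument, close to the one used for
\cite[Theorem 1.6]{TT}.

\begin{lemma}\label{limit}
Let $\ue$ be weak solutions of \eqref{sys} with $u_0\in\LO2^4$.
\begin{itemize}
\item[(a)] Every sequence $\eps\to0$ has a subsequence along which
$\ue_1,\ue_4$ converge in $\LQ m$ for all $m<2(N+2)/N$, $\ue_2,\ue_3$
converge weakly in $\LQ2$, and $\ue_3-\theta^\eps\ve\rightharpoonup0$ in
$\LQ2$. The limit $(u_1,u_2+u_3,u_4)$ is a very weak solution of
\eqref{red}.
\item[(b)] If also \eqref{data} holds and the $\ue$ are classical
solutions with $\D^\eps\le C$, then \eqref{rate} holds, $\ue_2,\ue_3$
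converge strongly in $\LQ2$ along this subsequence, and the limit is a
weak solution.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By Lemma \ref{dual}, $\ve$ is bounded in $\LQ2$. For $j=1,4$ we have
$f_j^\eps\le B\ve$, so
\begin{equation}\label{comp}
0\le\ue_j\le e^{\de_jt\Delta}u_{j0}+B\,\Sd_{\de_j}\ve .
\end{equation}
By (H3), $\ue_j$ is bounded in $\LQ{2(N+2)/N}$. Thus $f_j^\eps$ is bounded
in $\LQ1$. By (H4) and interpolation, a subsequence satisfies
$\ue_j\to u_j$ a.e.\ and in $\LQ m$ for $m<2(N+2)/N$, in particular in
$\LQ2$. We may assume that $\ue_2\rightharpoonup u_2$ and
$\ue_3\rightharpoonup u_3$ in $\LQ2$. Then $f_1^\eps$, $f_4^\eps$ and
$\M^\eps$ converge weakly in $\LQ1$ to the same expressions $f_1,f_4,\M$
formed from $u$.

On the other hand $\M^\eps=\eps(\pa_t-\de_3\Delta)\ue_3\to0$ in
distributions. So $\M=0$, that is, $u_3=\theta v$ and $u_2=(1-\theta)v$.
Substitution gives $f_4=-f_1=F(u_1,u_4)v$, which lies in $\LQ2$ because
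$F$ is bounded. Now let $\eps\to0$ in \eqref{test} for $\ue_1$ and
$\ue_4$. By (H3), $u_1$ and $u_4$ belong to $\V$ and solve their
equations. The sum of the identities \eqref{test} for $\ue_2$ and $\ue_3$
tends to \eqref{veq}. Finally, $\theta^\eps\to\theta$ a.e.\ and
$0\le\theta^\eps\le1$, so $\theta^\eps\ve\rightharpoonup\theta v=u_3$ in
$\LQ2$.

(b) By \eqref{defect},
$\|\ue_3-\theta^\eps\ve\|_2\le B^{-1}(\eps\D^\eps)^{1/2}$, which is
\eqref{rate}. The functions $\ue_2,\ue_3$ are bounded in
$L^2(0,T;H^1(\Omega))$ and $\pa_t\ve=\Delta(\de_2\ue_2+\de_3\ue_3)$. So
$\ve$ is bounded in $\V$ and converges strongly in $\LQ2$. The same then
holds for $\theta^\eps\ve$, for $\ue_3$ by \eqref{rate}, and for
$\ue_2=\ve-\ue_3$. The bounds pass to the limit and give $v\in\V$ and
$\theta v=u_3\in L^2(0,T;H^1(\Omega))$.
\end{proof}

\section{Proofs}\label{sec3}

\subsection{Proof of Theorem \ref{thm1}}

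\begin{proof}[Proof of Theorem \ref{thm1}]
By Lemma \ref{dual}, $\ve$ is bounded in $\LQ p$, hence in $\LQ4$. Since
$u_{10},u_{40}\in H^1(\Omega)$, (H3) and \eqref{slowfast} give
\[
\I^\eps\le\|\pa_tA^\eps+\de_2\Delta A^\eps\|_2\,\|\ve\|_4^2
\le C\big(1+\|f_1^\eps\|_2+\|f_4^\eps\|_2\big)
\le C\big(1+\|\M^\eps\|_2\big)
\le C\big(1+\sqrt{\D^\eps}\big).
\]
By Lemma \ref{ener}, $\D^\eps\le C$. Lemma \ref{limit} now yields
\eqref{rate} and, along a subsequence, convergence in $\LQ2^4$ to a weak
solution.

We next improve the exponents. For $\ue_2,\ue_3$, interpolate with the
bound in $\LQ p$. For $j=1,4$, \eqref{comp} and (H2) bound $\ue_j$ in
$\LQ m$ whenever $\frac1m>\frac1p-\frac2{N+2}$. This condition is open, so
interpolation gives convergence for every such finite $m$. The value
$m=\infty$ occurs when $p>\frac{N+2}2$. In that case $\ue_j$ is uniformly
bounded, so $f_j^\eps$ is bounded in $\LQ p$, and $\Sd_{\de_j}f_j^\eps$ is
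relatively compact in $C(\overline{Q_T})$ by (H2). Since
$e^{\de_jt\Delta}u_{j0}$ converges uniformly, so does $\ue_j$.

Finally let $d_2=d_3$. By (H3), every weak solution of \eqref{red} has
$v=e^{d_2t\Delta}v_0$, so $\|v(t)\|_{\LO\infty}\le Ct^{-N/(2q)}$ is
integrable in time. The function $F$ is Lipschitz on $[0,\infty)^2$. For
two weak solutions, the quantity
$E(t)=\sum_{j=1,4}\|u_j(t)-\tilde u_j(t)\|_{\LO2}^2$ therefore satisfies
$E'\le C\|v(t)\|_{\LO\infty}E$ and $E(0)=0$. Gronwall's lemma gives $E=0$.
The limit is thus unique, and the whole family converges.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

We need one more property of the heat semigroup. It is a weak form of the
Li--Yau inequality \cite{LY}, which J.~Wang \cite{Wan} extended to
non-convex boundaries. We include the usual maximum principle proof.

\begin{lemma}\label{LiYau}
For each $s_0>0$ there is $\lambda=\lambda(\Omega,s_0)>0$ such that
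$s\mapsto s^\lambda e^{s\Delta}g(x)$ is non-decreasing on $(0,s_0]$ for
all $0\le g\in\LO1$ and $x\in\overline\Omega$.
\end{lemma}

\begin{proof}
Replacing $g$ by $e^{\delta\Delta}g+\delta$ and then letting $\delta\to0$,
we may assume that $w=\log e^{s\Delta}g$ is smooth up to $s=0$. It solves
$\pa_sw=\Delta w+|\na w|^2$. With $L=\pa_s-\Delta-2\na w\cdot\na$ we get
$L\pa_sw=0$ and $L|\na w|^2=-2|D^2w|^2$. The Neumann condition gives
$\pa_\nu|\na w|^2\le K|\na w|^2$, where $K\ge0$ depends on the curvature
of $\pa\Omega$. Fix a smooth $\phi:\overline\Omega\to[\frac14,\frac12]$
with $\pa_\nu\phi\le-K\phi$, and put $Z=\phi|\na w|^2-\pa_sw$. Then
$\pa_\nu Z\le0$ and
\begin{align*}
LZ&=-2\phi|D^2w|^2-4D^2w(\na\phi,\na w)
-(\Delta\phi+2\na w\cdot\na\phi)|\na w|^2\\
&\le-\tfrac14|D^2w|^2+C(1+|\na w|^3).
\end{align*}
Where $Z\ge0$ we have $\sqrt N|D^2w|\ge-\Delta w\ge Z+\frac12|\na w|^2$,
and hence $LZ\le(c^2-Z^2)/(4N)$ with $c=c(\Omega)>0$. The maximum
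principle gives $Z\le4N/s+c$. So $\pa_sw\ge-Z\ge-(4N+cs_0)/s$ on
$(0,s_0]$.
\end{proof}

The next lemma takes the place of the H\"older estimate in \cite{BDD}.

\begin{lemma}\label{kato}
Under \eqref{data} there is $\beta\in(0,\frac12]$, independent of $\eps$,
such that
\[
e^{s\Delta}\ve(t)\le Cs^{\beta-1}\quad\text{in }\Omega,
\qquad 0\le t\le T,\quad 0<s\le bT .
\]
\end{lemma}

\begin{proof}
We have $\pa_tv=\Delta\rho$, where $\rho=\de_2u_2+\de_3u_3$ satisfies
$av\le\rho\le(b-1)v$. Let $T_1=T+bT/a$ and $0<t_0\le T_1$. For
$0\le t<t_0$ put
\[
\tau=t_0-t,\qquad\Phi(t)=\int_{a\tau}^{b\tau}e^{s\Delta}v(t)\,ds .
\]
Since $e^{s\Delta}\pa_tv=\pa_se^{s\Delta}\rho$,
\[
\pa_t\Phi=-e^{b\tau\Delta}(bv-\rho)-e^{a\tau\Delta}(\rho-av)
\le-e^{b\tau\Delta}v .
\]
Apply Lemma \ref{LiYau} with $s_0=bT_1$, and set $\kappa=(b/a)^\lambda$.
Then
\begin{equation}\label{sandwich}
\kappa^{-1}e^{a\tau\Delta}v\le\frac{\Phi}{(b-a)\tau}
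\le\kappa\,e^{b\tau\Delta}v .
\end{equation}
Let $\beta=\min\{\frac12,\frac1{(b-a)\kappa}\}$. The upper bound in
\eqref{sandwich} gives $\pa_t\Phi\le-\beta\Phi/\tau$. In other words,
$\tau^{-\beta}\Phi$ is non-increasing in $t$. By (H1) and $q>N$,
\[
\tau^{-\beta}\Phi(t)\le t_0^{-\beta}\Phi(0)
\le Ct_0^{1-\beta-\frac N{2q}}\|v_0\|_{\LO q}\le C .
\]
The lower bound in \eqref{sandwich} now yields
$e^{a\tau\Delta}v(t)\le C\tau^{\beta-1}$. Given $t$ and $s$, choose
$t_0=t+s/a$.
\end{proof}

In place of the one-sided interpolation of \cite{BDD} we use the classical
ground state substitution. The underlying fact, that Kato class potentials
are infinitesimally form bounded, is familiar from Schr\"odinger
operators, cf.\ \cite{AS}.

\begin{lemma}\label{cubic}
Under \eqref{data}, $\|\ve\|_3^3\le8\eta\,\D^\eps+C(\eta)$ for every
$\eta>0$.
\end{lemma}

\begin{proof}
Fix $t\in(0,T]$ and put $h=\int_0^\sigma e^{s\Delta}v(t)\,ds$. By Lemma
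\ref{kato} we can choose $\sigma=\sigma(\eta)$ so that $0\le h\le\eta$.
Also $\pa_\nu h=0$ and $-\Delta h=v-e^{\sigma\Delta}v\ge v-C(\eta)$.
Multiplying by $v^2/(h+\eta)$ gives
\[
\frac1{2\eta}\int_\Omega v^3-\frac{C(\eta)}\eta\int_\Omega v^2
\le\int_\Omega\Big(\frac{2v\,\na v\cdot\na h}{h+\eta}
-\frac{v^2|\na h|^2}{(h+\eta)^2}\Big)
\le\int_\Omega|\na v|^2 .
\]
By Young's inequality,
$\int_\Omega v^3\le4\eta\int_\Omega|\na v|^2+C(\eta)$. Integrate in time
and use $\|\na v\|_2^2\le2\D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $j\in\{1,4\}$. By \eqref{comp} and Lemma \ref{kato},
\[
0\le u_j\le\|u_{j0}\|_{\LO\infty}+C\int_0^Ts^{\beta-1}ds\le C,
\qquad\text{hence}\qquad|f_j|\le Cv .
\]
Write $u_j=y_j+z_j$ with $y_j=e^{\de_jt\Delta}u_{j0}$ and
$z_j=\Sd_{\de_j}f_j$. By (H2),
$\|\pa_tz_j\|_3+\|\Delta z_j\|_3\le C\|v\|_3$. For $y_j$ we integrate by
parts:
\[
\int_\Omega(\pa_ty_j+\de_2\Delta y_j)\,u_2^2
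=-2(\de_j+\de_2)\int_\Omega u_2\,\na u_2\cdot\na y_j .
\]
Here $\|\na y_j\|_6\le C$ by (H1), because
$W^{2,q}(\Omega)\subset C^1(\overline\Omega)$. H\"older's inequality gives
\[
\I\le C\|v\|_3^3+C\|v\|_3\sqrt{\D}.
\]
By Lemma \ref{ener} and Young's inequality, $\D\le C(1+\|v\|_3^3)$. Lemma
\ref{cubic} with a small $\eta$ then shows that $\D^\eps\le C$ and
$\|\ve\|_3\le C$. Lemma \ref{limit} and interpolation give every assertion
except the uniform convergence of $\ue_1$ and $\ue_4$.

The functions $y_j$ converge uniformly and the $z_j$ are uniformly
bounded. By the Arzel\`a--Ascoli theorem it suffices to show that the
$z_j$ are equicontinuous. Extend $z_j$ by zero to $t<0$. Since
$|f_j|\le Cv$, Lemma \ref{kato} gives
\[
\big\|z_j(t)-e^{\de_j(t-t')\Delta}z_j(t')\big\|_{\LO\infty}
\le C(t-t')^\beta,\qquad t'<t\le T .
\]
On the slab $\delta\le t-t'\le2\delta$, the function
$e^{\de_j(t-t')\Delta}z_j(t')$ is Lipschitz in $(x,t)$ with a constant
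$C(\delta)$, by (H1). Two points of $\overline{Q_T}$ at distance
$\ell\le\delta$ lie in one such slab. So the values of $z_j$ at these
points differ by at most $C\delta^\beta+C(\delta)\ell$. This proves
equicontinuity.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}

\begin{proof}[Proof of Theorem \ref{thm3}]
The convergence statements are Lemma \ref{limit}(a). For the last
assertion let $m>2(N+2)/N$, and choose $\gamma>0$ with
$(N+2)/m\le\gamma<N/2$. Fix $x_0\in\Omega$ and take
\[
u_{10}=|x-x_0|^{-\gamma}\in\LO2,\qquad u_{20}=u_{30}=u_{40}=0 .
\]
Then $\ue=(e^{\de_1t\Delta}u_{10},0,0,0)$ is a weak solution of
\eqref{sys}. The solution of the heat equation on $\mathbb R^N$ with datum
$|x-x_0|^{-\gamma}$ has the form
\[
(\de_1t)^{-\gamma/2}\,U\big((x-x_0)/\sqrt{\de_1t}\,\big),
\]
with $U$ continuous and positive. Its difference from $\ue_1$ solves the
heat equation in $Q_T$ with zero initial value, and so is bounded near
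$(x_0,0)$. Hence $\ue_1\ge c\,t^{-\gamma/2}$ for $|x-x_0|\le\sqrt t$ and
small $t$, with $c>0$. Since $\int_0^1t^{(N-\gamma m)/2}dt=\infty$,
neither $\ue_1$ nor its limit $u_1=e^{d_1t\Delta}u_{10}$ belongs to
$\LQ m$. If $\de_1\ne d_1$, the two self-similar solutions differ at
$x=x_0$, and the same computation on a narrower paraboloid shows that
$\ue_1-u_1\notin\LQ m$ as well.
\end{proof}

\begin{thebibliography}{KKKPZ07}

\bibitem[AS82]{AS}
M.~Aizenman and B.~Simon.
Brownian motion and Harnack inequality for Schr\"odinger operators.
\emph{Comm. Pure Appl. Math.}, 35:209--273, 1982.

\bibitem[BDD25]{BDD}
H.~Bouton, L.~Desvillettes, and H.~Dietert.
Global strong solutions for the triangular Shigesada--Kawasaki--Teramoto
cross-diffusion system in three dimensions and parabolic regularisation
for increasing functions. arXiv:2503.08186, 2025.

\bibitem[Bou26]{Bou}
H.~Bouton.
Improved convergence rates in the fast-reaction approximation of the
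triangular Shigesada--Kawasaki--Teramoto system. arXiv:2601.04894, 2026.

\bibitem[CDF14]{CDF}
J.~A. Ca\~nizo, L.~Desvillettes, and K.~Fellner.
Improved duality estimates and applications to reaction-diffusion
equations. \emph{Comm. Partial Differential Equations}, 39:1185--1204,
2014.

\bibitem[DT15]{DT}
L.~Desvillettes and A.~Trescases.
New results for triangular reaction cross diffusion system.
\emph{J. Math. Anal. Appl.}, 430:32--59, 2015.

\bibitem[FLWW18]{FLWW}
M.~Frank, C.~Lax, S.~Walcher, and O.~Wittich.
Quasi-steady state reduction for the Michaelis--Menten reaction--diffusion
system. \emph{J. Math. Chem.}, 56:1759--1781, 2018.

\bibitem[FMT20]{FMT}
K.~Fellner, J.~Morgan, and B.~Q. Tang.
Global classical solutions to quadratic systems with mass control in
arbitrary dimensions.
\emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 37:281--307, 2020.

\bibitem[KKKPZ07]{KKKPZ}
L.~V. Kalachev, H.~G. Kaper, T.~J. Kaper, N.~Popovi\'c, and A.~Zagaris.
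Reduction for Michaelis--Menten--Henri kinetics in the presence of
diffusion. \emph{Electron. J. Differ. Equ. Conf.}, 16:155--184, 2007.

\bibitem[Lam87]{Lam}
D.~Lamberton.
\'Equations d'\'evolution lin\'eaires associ\'ees \`a des semi-groupes de
contractions dans les espaces $L^p$.
\emph{J. Funct. Anal.}, 72:252--262, 1987.

\bibitem[LSU68]{LSU}
O.~A. Lady\v{z}enskaja, V.~A. Solonnikov, and N.~N. Ural'ceva.
\emph{Linear and quasi-linear equations of parabolic type}.
American Mathematical Society, 1968.

\bibitem[LY86]{LY}
P.~Li and S.-T. Yau.
On the parabolic kernel of the Schr\"odinger operator.
\emph{Acta Math.}, 156:153--201, 1986.

\bibitem[Pie10]{Pie}
M.~Pierre.
Global existence in reaction-diffusion systems with control of mass: a
survey. \emph{Milan J. Math.}, 78:417--455, 2010.

\bibitem[Sim87]{Sim}
J.~Simon.
Compact sets in the space $L^p(0,T;B)$.
\emph{Ann. Mat. Pura Appl.}, 146:65--96, 1987.

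\bibitem[SS89]{SS}
L.~A. Segel and M.~Slemrod.
The quasi-steady-state assumption: a case study in perturbation.
\emph{SIAM Rev.}, 31:446--477, 1989.

\bibitem[TT23]{TT}
B.~Q. Tang and B.-N. Tran.
Rigorous derivation of Michaelis--Menten kinetics in the presence of
diffusion. arXiv:2303.07913, 2023.

\bibitem[Wan97]{Wan}
J.~Wang.
Global heat kernel estimates.
\emph{Pacific J. Math.}, 178:377--398, 1997.

\bibitem[Win10]{Win}
M.~Winkler.
Aggregation vs.\ global diffusive behavior in the higher-dimensional
Keller--Segel model.
\emph{J. Differential Equations}, 248:2889--2905, 2010.

\end{thebibliography}

\end{document}
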